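\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Cancelling nonmetrizable factors in products of compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a product of $n$ linearly ordered compact spaces maps
onto $X\times Y$ and $Y$ is nonmetrizable, then $X$ is an image of a
product of $n-1$ such spaces. This strengthens Marde\v{s}i\'{c}'s
conjecture, and it comes with an integer-valued rank of compact
spaces which is additive on products. We also prove that no uniformly
convex ball, in its weak topology, is a product of two nonmetrizable
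spaces, and we complete the topological classification of countable
products of spaces of finite sets.
\end{abstract}

\maketitle

\section{Introduction}

This work starts from three problems on products of nonmetrizable
compact spaces studied by Avil\'{e}s in \cite{AvProducts}. They
concern linearly ordered spaces, weakly compact balls and spaces of
finite sets. Our main results belong to the first problem.

By a \emph{line} we mean a linearly ordered compact space.
Treybig~\cite{Treybig} proved that if a line maps continuously onto a
product of two infinite spaces, then both are metrizable.
Marde\v{s}i\'{c}~\cite{Mardesic} conjectured the following extension
and verified it for separable factors. Avil\'{e}s~\cite{AvProducts}
obtained it with ``separable'' instead of ``metrizable'' in the
conclusion. It was finally proved in \cite{MCP} by means of a
counting invariant, the free dimension.

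\begin{thm}[Mart\'{\i}nez-Cervantes, Plebanek]\label{MCP}
If a product of $n$ lines maps continuously onto a product of $n+1$
infinite compact spaces, then two of these spaces are metrizable.
\end{thm}

This theorem forbids certain surjections. We ask what a surjection
that does exist says about the factors of its range. It turns out
that a nonmetrizable factor always uses up one whole line, and can be
cancelled against it.

\begin{thm}\label{cancel}
Let $X$ and $Y$ be compact spaces, with $Y$ nonmetrizable, and
suppose that $X\times Y$ is a continuous image of a product of $n$
lines. Then $X$ is a continuous image of a product of $n-1$ lines. If
$n=1$, this is to be read as saying that $X$ is finite.
\end{thm}

The case $n=1$ is Treybig's theorem, and Theorem~\ref{MCP} follows by
cancelling $n$ nonmetrizable factors one after another. Our proof
uses neither of them. The number of lines that a space uses up is
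bounded below by an intrinsic invariant, for which the product
formula holds without any restriction.

\begin{thm}\label{rank}
Every compact space $X$ can be assigned a rank
$\rk X\in\{0,1,2,\ldots,\infty\}$ in such a way that:
\begin{enumerate}
\item $\rk X=0$ if and only if $X$ is metrizable;
\item $\rk Y\leq \rk X$ if $Y$ is a continuous image of a closed
subspace of $X$;
\item $\rk (X\times Y)=\rk X+\rk Y$ for all $X$ and $Y$;
\item every nonmetrizable line has rank $1$.
\end{enumerate}
\end{thm}

Theorem~\ref{cancel} is a special case of a result on fibers of open
maps. A \emph{plane of codimension $k$} in $L_1\times\cdots\times
L_n$ is a set obtained by fixing the values of $k$ coordinates.

\begin{thm}\label{fiber}
Let $Z$ be a closed subset of a product of lines
$L_1\times\cdots\times L_n$, and let $f:Z\To W$ and $h:W\To Y$ be
continuous onto maps, with $h$ open. If $\rk Y\geq k\geq 1$, then
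$k\leq n$, and there are a point $y\in Y$ and finitely many planes
$P_1,\ldots,P_r$ of codimension $k$ such that
$$h^{-1}(y)\subset f\big(Z\cap (P_1\cup\cdots\cup P_r)\big).$$
\end{thm}

One consequence is a description of the extremal case of
Marde\v{s}i\'{c}'s conjecture. Here we use Rudin's theorem
\cite{Rudin} that the continuous images of lines are exactly the
monotonically normal compact spaces.

\begin{cor}\label{extremal}
If a product of $n$ lines maps continuously onto a product of $m$
nonmetrizable compact spaces, then $m\leq n$ and each of these spaces
is a continuous image of a product of $n-m+1$ lines. In particular, a
product of $n$ nonmetrizable compact spaces is a continuous image of
a product of $n$ lines if and only if every factor is monotonically
normal.
\end{cor}

Another is that every topological factorization of a product of
lines distributes the lines among the factors.

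\begin{cor}\label{roots}
Let $K$ be a product of $n$ nonmetrizable lines. If $K$ is
homeomorphic to a product $X_1\times\cdots\times X_m$ of infinite
spaces, then $n=n_1+\cdots+n_m$, where $n_j$ is the least number of
lines whose product maps continuously onto $X_j$. If $K$ is
homeomorphic to $X^d$, then $d$ divides $n$.
\end{cor}

The second problem is about the closed unit ball $B_E$ of a reflexive
space $E$, with the weak topology. For separable infinite-dimensional
$E$ this is a Hilbert cube by Keller's theorem, so it is homeomorphic
to its square. Avil\'{e}s and Kalenda~\cite{AvKal} showed that this
fails for a nonseparable Hilbert space, and in \cite{AvProducts} this
ball was shown not even to map onto its square. Both proofs use the
explicit formula for the norm. For homeomorphisms, uniform convexity
is enough.

\begin{thm}\label{balls}
Let $E_1,\ldots,E_n$ be nonseparable uniformly convex Banach spaces
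and $K=B_{E_1}\times\cdots\times B_{E_n}$. If $K$ is homeomorphic to
$X_1\times\cdots\times X_m$, then at most $n$ of the spaces $X_j$ are
nonmetrizable. If $K$ is homeomorphic to $X^d$, then $d$ divides $n$.
\end{thm}

The third problem is about the space $\sigma_n(\Gamma)\subset
2^\Gamma$ of all subsets of an uncountable set $\Gamma$ with at most
$n$ elements. The topological classification of the products
$\prod_{i<\omega}\sigma_{n_i}(\Gamma)$ in \cite{AvCountable} covers
bounded sequences $(n_i)$. Among unbounded sequences, it only compares
those in which infinitely many values are repeated infinitely often.
The rest was left open, for instance whether $\prod_{n\geq
1}\sigma_n(\Gamma)$ is homeomorphic to $\prod_{n\geq
2}\sigma_n(\Gamma)$. The answer completes the classification, and
shows how badly cancellation fails for infinite products.

\begin{thm}\label{sigmas}
If $(n_i)$ and $(m_i)$ are unbounded sequences of natural numbers,
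then $\prod_{i<\omega}\sigma_{n_i}(\Gamma)$ and
$\prod_{i<\omega}\sigma_{m_i}(\Gamma)$ are homeomorphic.
\end{thm}

Several ideas are borrowed. Sorting functions into countably many
classes by their complexity is already part of the free dimension of
\cite{MCP}. The rank is modelled on the dp-rank of model theory,
whose additivity is due to Kaplan, Onshuus and Usvyatsov \cite{KOU},
and our use of monotone sequences imitates the standard proof that
linear orders have dp-rank one. Section~\ref{Sballs} rests on the
fiber orders of \cite{AvKal}.

\section{An additive rank}

Compact spaces are assumed to be nonempty and Hausdorff, and $C(X)$
is the space of real continuous functions on $X$ with the supremum
norm.

\begin{defn}
Let $X$ be a compact space. A \emph{$k$-array of length $s\geq 2$} is
a family $(g^l_\alpha : 1\leq l\leq k,\ 1\leq\alpha\leq s)$ in $C(X)$
such that, for every choice of $k$ pairs of indices
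$\alpha_l<\beta_l$, there is a point $x\in X$ with
$$|g^l_{\alpha_l}(x)-g^l_{\beta_l}(x)|\geq 1\qquad\text{for all }l=1,\ldots,k.$$
We call $(g^l_\alpha)_{\alpha\leq s}$ the $l$-th row of the array.
\end{defn}

We still have an array if we delete some rows, or if we pass to
subsequences of the rows of a common length. The subsequences may use
different indices in different rows.

\begin{defn}
A \emph{coloring} is a map from $C(X)$ to a countable set. It
\emph{admits} $k$ if there are colors $c_1,\ldots,c_k$, not
necessarily distinct, and arbitrarily long $k$-arrays in which all
functions of the $l$-th row have color $c_l$, for each $l$. Every
coloring admits $0$. The \emph{rank} $\rk X$ is the supremum of the
numbers $k$ admitted by every coloring of $C(X)$.
\end{defn}

\begin{prop}\label{zero}
$\rk X=0$ if and only if $X$ is metrizable.
\end{prop}

Proof: A $1$-array is a finite sequence of functions at mutual
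distances at least $1$. If $X$ is metrizable, then $C(X)$ is
separable, so it has a countable partition into sets of diameter less
than $1$. This coloring does not admit $1$. If $X$ is not metrizable,
then $C(X)$ contains an uncountable set whose elements are at mutual
distances at least $1$. Any coloring is constant on an infinite part
of it, hence admits $1$.$\qed$

\begin{prop}\label{monotone}
If $F\subset X$ is closed and $f:F\To Y$ is continuous and onto, then
$\rk Y\leq\rk X$.
\end{prop}

Proof: For each $g\in C(Y)$ choose an extension $\tilde g\in C(X)$ of
$g\circ f$. The map $g\mapsto\tilde g$ sends arrays to arrays. Given
a coloring of $C(X)$, give $g$ the color of $\tilde g$. If this
coloring of $C(Y)$ admits $k$, so does the original one.$\qed$

We shall need the product Ramsey theorem \cite[Chapter 5]{GRS}: given
$k$, $r$ and $s$, there is $N$ such that every map from
$([\{1,\ldots,N\}]^2)^k$ to a set of size $r$ is constant on some
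product $[A_1]^2\times\cdots\times[A_k]^2$ with $|A_l|=s$ for all
$l$. Here $[A]^2$ is the set of two-element subsets of $A$.

\begin{prop}\label{additive}
$\rk(X\times Y)=\rk X+\rk Y$.
\end{prop}

Proof: A coloring of $C(X\times Y)$ restricts to colorings of the
functions that depend only on $x$, and of those that depend only on
$y$. A $p$-array on $X$ and a $q$-array on $Y$ of the same length
together form a $(p+q)$-array on $X\times Y$. This gives the
inequality $\geq$.

For the converse, suppose that $p=\rk X$ and $q=\rk Y$ are finite.
Fix a coloring of $C(X)$ that does not admit $p+1$ and a coloring of
$C(Y)$ that does not admit $q+1$. By the Stone--Weierstrass theorem,
for each $\phi\in C(X\times Y)$ we can fix an integer $m\geq 1$ and
functions $g_1,\ldots,g_m\in C(X)$ and $h_1,\ldots,h_m\in C(Y)$, all
of norm at most $m$, such that
$$\Big|\phi(x,y)-\sum_{j=1}^m g_j(x)h_j(y)\Big|<\frac14\qquad\text{for all }(x,y).$$
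The \emph{components} of $\phi$ are the $2m$ functions $4m^2g_j$ and
$4m^2h_j$. The color of $\phi$ is the ordered list of the colors of
its components.

If $\phi$ and $\phi'$ have the same color and
$|\phi(x,y)-\phi'(x,y)|\geq 1$, then
$$\frac12< m\sum_{j=1}^m\big(|g_j(x)-g'_j(x)|+|h_j(y)-h'_j(y)|\big).$$
So there is a position in the list where the components of $\phi$ and
$\phi'$ differ by at least $1$ at $(x,y)$.

Suppose that this coloring admits $k=p+q+1$, with colors
$c_1,\ldots,c_k$, and take a very long array with these colors. For
each choice of pairs $\alpha_l<\beta_l$, pick a point $(x,y)$ as in
the definition of array, and record for each $l$ a position as above.
The number of possible records depends only on $c_1,\ldots,c_k$. By
the product Ramsey theorem there are therefore arbitrarily long
subarrays on which the record is constant. We may assume that it is
the same record for all lengths.

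Either $p+1$ of the recorded positions correspond to functions on
$X$, or $q+1$ of them correspond to functions on $Y$. In the first
case the components in those positions form arbitrarily long
$(p+1)$-arrays on $X$, with a fixed color in each row. This
contradicts the choice of the coloring of $C(X)$. The second case is
symmetric.$\qed$

We have proved parts (1), (2) and (3) of Theorem~\ref{rank}.

\section{Linearly ordered spaces}

A \emph{cut} of a line is a clopen initial segment. The cuts of a
line are linearly ordered by inclusion, and the symmetric difference
$c\triangle c'$ of two cuts is a clopen interval, possibly empty. In
a totally disconnected line the cuts separate points. A cut
\emph{splits} an interval if the interval meets both the cut and its
complement.

\begin{lem}\label{intervals}
Let $(J_\alpha)_{\alpha\leq s}$ and $(J'_\beta)_{\beta\leq s}$ be two
families, each consisting of pairwise disjoint clopen intervals of
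the same line. A cut splits at most one $J_\alpha$, and there are at
most $2s$ pairs $(\alpha,\beta)$ with $J_\alpha\cap
J'_\beta\neq\emptyset$.
\end{lem}

Proof: Two intervals split by the same cut both contain the maximum
of the cut. If two clopen intervals meet, then one contains the
minimum of the other, and each minimum lies in at most one interval
of the opposite family.$\qed$

\medskip

Proof of Theorem~\ref{fiber}: The lexicographic product
$L_i\times\{0,1\}$ is a totally disconnected line that maps onto
$L_i$, and the product of these maps sends planes onto planes of the
same codimension. After replacing $Z$ by its preimage, we can assume
that all $L_i$ are totally disconnected. Put $\varphi=h\circ f:Z\To
Y$.

We first define a coloring of $C(Y)$. By the Stone--Weierstrass
theorem, for each $g\in C(Y)$ we can fix an integer $m\geq 1$,
indices $i_1,\ldots,i_m\leq n$, cuts $c_j(g)$ of $L_{i_j}$, and a
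function $\Phi:\{0,1\}^m\To\mathbb{Q}$ such that
$$\Big|g(\varphi(z))-\Phi\big(1_{c_1(g)}(z_{i_1}),\ldots,1_{c_m(g)}(z_{i_m})\big)\Big|<\frac12
\qquad\text{for all }z\in Z.$$
The color of $g$ is $(m,i_1,\ldots,i_m,\Phi)$. The cuts are not part
of the color, so there are only countably many colors. We have:

\medskip
\noindent $(\star)$ If $g$ and $g'$ have the same color and
$|g(\varphi(z))-g'(\varphi(z))|\geq 1$, then $z_{i_j}\in
c_j(g)\triangle c_j(g')$ for some $j\leq m$.
\medskip

Since $\rk Y\geq k$, we can fix $k$ colors for which there are
arbitrarily long $k$-arrays. Let $m_l$ and $i(l,1),\ldots,i(l,m_l)$
be the integer and the indices in the $l$-th color. A \emph{selector}
is a tuple $u=(u_1,\ldots,u_k)$, with $u_l\leq m_l$, such that the
$k$ indices $i(l,u_l)$ are pairwise distinct. There are finitely many
selectors.

\medskip

\emph{Claim}: For every finite set $\mathcal C$ of cuts of the lines
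$L_1,\ldots,L_n$, there are a point $y\in Y$ and possibly empty
intervals $J_{l,j}\subset L_{i(l,j)}$, for $l\leq k$ and $j\leq m_l$,
such that:
\begin{itemize}
\item[(a)] no cut from $\mathcal C$ splits any $J_{l,j}$;
\item[(b)] for every $z\in\varphi^{-1}(y)$ there is a selector $u$
with $z_{i(l,u_l)}\in J_{l,u_l}$ for all $l\leq k$.
\end{itemize}

Proof of the claim: Let $s$ be a large integer. Every long enough
sequence in a linear order has a long monotone subsequence. Applying
this $m_l$ times in the $l$-th row of a long enough array, we get an
array $(g^l_\alpha)$ of length $s+1$, with the fixed colors, in which
every sequence of cuts $(c_j(g^l_\alpha))_{\alpha\leq s+1}$ is
nondecreasing or nonincreasing. Then, for fixed $l$ and $j$, the
intervals
$$J_{l,j}^\alpha=c_j(g^l_\alpha)\triangle c_j(g^l_{\alpha+1}),\qquad \alpha=1,\ldots,s,$$
are pairwise disjoint.

Choose $\alpha_1,\ldots,\alpha_k\in\{1,\ldots,s\}$ independently and
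uniformly at random, and put $J_{l,j}=J_{l,j}^{\alpha_l}$. By
Lemma~\ref{intervals}, a given cut splits a given $J_{l,j}$ with
probability at most $1/s$. By the same lemma, if $l\neq l'$ and
$i(l,j)=i(l',j')$, then $J_{l,j}$ meets $J_{l',j'}$ with probability
at most $2/s$. The number of events of these two kinds does not
depend on $s$. So, for large $s$, some choice avoids all those that
involve a cut from $\mathcal C$ and all those of the second kind. For
this choice (a) holds.

Since $(g^l_\alpha)$ is an array, there is $y\in Y$ with
$|g^l_{\alpha_l}(y)-g^l_{\alpha_l+1}(y)|\geq 1$ for all $l$. If
$\varphi(z)=y$, then $(\star)$ provides for each $l$ an index $u_l$
with $z_{i(l,u_l)}\in J_{l,u_l}$. We cannot have
$i(l,u_l)=i(l',u_{l'})$ with $l\neq l'$, because the two intervals
would then be disjoint and contain the same coordinate of $z$. Hence
$u$ is a selector, and the claim is proved.

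\medskip

As $\varphi$ is onto, (b) shows that selectors exist. Thus $k\leq n$.

We now pass to a limit in which the intervals shrink to points. For
each $\mathcal C$ take $y^{\mathcal C}$ and $J^{\mathcal C}_{l,j}$ as
in the claim. Pick $t^{\mathcal C}_{l,j}\in J^{\mathcal C}_{l,j}$, or
any point of $L_{i(l,j)}$ if this interval is empty. Let $\mathcal U$
be an ultrafilter on the set of all $\mathcal C$ that contains
$\{\mathcal C: c\in\mathcal C\}$ for every cut $c$. Put
$$y=\lim_{\mathcal U}y^{\mathcal C},\qquad t_{l,j}=\lim_{\mathcal U}t^{\mathcal C}_{l,j}.$$
Each selector $u$ defines a plane of codimension $k$,
$$P_u=\{z : z_{i(l,u_l)}=t_{l,u_l}\text{ for all }l\leq k\}.$$
We show that the compact set $F=f(Z\cap\bigcup_u P_u)$ contains
$h^{-1}(y)$.

Let $w\in h^{-1}(y)$ and let $N$ be a closed neighborhood of $w$.
Since $h$ is open, $y^{\mathcal C}\in h(N)$ for $\mathcal U$-almost
all $\mathcal C$. For these $\mathcal C$ choose $z^{\mathcal C}\in Z$
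with $f(z^{\mathcal C})\in N$ and $\varphi(z^{\mathcal C})=y^{\mathcal
C}$. A single selector $u$ satisfies (b) for $\mathcal U$-almost all
the points $z^{\mathcal C}$. Let $z=\lim_{\mathcal U}z^{\mathcal C}$,
so that $z\in Z$ and $f(z)\in N$.

Fix $l$, put $i=i(l,u_l)$, and let $c$ be a cut of $L_i$. For
$\mathcal U$-almost all $\mathcal C$, the points $z^{\mathcal C}_i$
and $t^{\mathcal C}_{l,u_l}$ lie in the interval $J^{\mathcal
C}_{l,u_l}$, which $c$ does not split. As $c$ is clopen, it does not
separate their limits $z_i$ and $t_{l,u_l}$. Since cuts separate
points, $z_i=t_{l,u_l}$. Therefore $z\in P_u$, and $F$ meets $N$.
This holds for every $N$, so $w\in F$.$\qed$

\medskip

Take $n=1$ and let $f$ and $h$ be the identity of a line. We see that
a line has rank at most $1$. Together with Proposition~\ref{zero},
this proves part (4) of Theorem~\ref{rank}. The next statement
contains Theorem~\ref{cancel} as the case $k=1$.

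\begin{prop}\label{cancelk}
Suppose that $X\times Y$ is a continuous image of a product of $n$
lines and that $\rk Y\geq k$. Then $k\leq n$. If $k=n$, then $X$ is
finite. If $k<n$, then $X$ is a continuous image of a product of
$n-k$ lines.
\end{prop}

Proof: The case $k=0$ is trivial. Otherwise apply
Theorem~\ref{fiber} to the whole product $Z$, the given surjection
$f$ and the projection $h:X\times Y\To Y$. The composition of $f$
with the projection onto $X$ maps $P_1\cup\cdots\cup P_r$ onto $X$.
If $k=n$, the planes are points. If $k<n$, write each $P_a$ as a
product of lines $M_{a,1}\times\cdots\times M_{a,n-k}$. The disjoint
sum $M_b=M_{1,b}\oplus\cdots\oplus M_{r,b}$ is a line. The disjoint
sum of the planes is a nonempty clopen subset of
$M_1\times\cdots\times M_{n-k}$, hence a retract of it. So this
product maps onto $X$.$\qed$

\medskip

Proof of Corollary~\ref{extremal}: By Theorem~\ref{rank}, the product
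of the $m$ spaces has rank between $m$ and $n$, and the product of
any $m-1$ of them has rank at least $m-1$. Apply
Proposition~\ref{cancelk}. The last assertion is the case $m=n$
combined with Rudin's theorem.$\qed$

\medskip

Proof of Corollary~\ref{roots}: By Theorem~\ref{rank}, $\rk K=n$, so
the numbers $r_j=\rk X_j$ add up to $n$. The product of the factors
other than $X_j$ has rank $n-r_j$. Since $X_j$ is infinite,
Proposition~\ref{cancelk} shows that $r_j\geq 1$ and that $X_j$ is an
image of a product of $r_j$ lines. An image of a product of fewer
lines has smaller rank, so $r_j=n_j$. If $K$ is homeomorphic to
$X^d$, then $n=d\cdot\rk X$.$\qed$

\section{Uniformly convex balls}\label{Sballs}

The ball of a nonseparable Hilbert space has infinite rank, by
Remark~\ref{remsigma} below, so here we need another additive
invariant. Let $p:K\To K'$ be a continuous onto map of compact
spaces. Following \cite{AvKal}, for points $s,t$ in the same fiber we
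write $s\leq t$ if every neighborhood $U$ of $s$ admits a
neighborhood $V$ of $t$ with $p(V)\subset p(U)$. This is a preorder
on each fiber. Taking boxes as neighborhoods, one sees that the
fibers of a product map carry the product preorder.

\begin{defn}
A fiber $F$ is \emph{based} if it has a point $o$ such that $o\leq t$
for all $t\in F$, and $t\leq o$ only for $t=o$. Two points of $F$ are
then called \emph{disjoint} if $o$ is their only common lower bound.
The \emph{width} of $F$ is the supremum of the sizes of the finite
subsets of $F\setminus\{o\}$ whose points are pairwise disjoint. A
map $p$ is based if all its fibers are, and its width $w(p)$ is then
the supremum of the widths of its fibers.
\end{defn}

A based map has width $0$ if and only if it is one-to-one.

\begin{lem}\label{widthproduct}
A product map $p\times p'$ is based if and only if $p$ and $p'$ are
based. In that case $w(p\times p')=w(p)+w(p')$.
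\end{lem}

Proof: A point $(o,o')$ is a base point of a fiber $F\times F'$ if
and only if $o$ and $o'$ are base points of $F$ and $F'$. Two points
of $F\times F'$ are disjoint if and only if they are disjoint in both
coordinates. Only a base point is disjoint from itself. So in a
pairwise disjoint subset of $F\times F'$, the number of points with
first coordinate different from $o$ is at most the width of $F$, and
similarly for $F'$. This gives the inequality $\leq$. Points of the
forms $(s,o')$ and $(o,s')$ give the other one.$\qed$

\begin{lem}\label{widthball}
Let $E$ be uniformly convex, and let $P$ be a projection of norm one
onto an infinite-dimensional subspace $E_0\neq E$. Then $P:B_E\To
B_{E_0}$ is based and has width $1$.
\end{lem}

Proof: Let $\delta(\cdot)$ be the modulus of convexity of $E$. If
$x\in B_E$ and $\|x-Px\|\geq\varepsilon$, then
$$\|Px\|\leq\Big\|\frac{x+Px}{2}\Big\|\leq 1-\delta(\varepsilon).$$
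Fix $q\in B_{E_0}$. We check that $q$ is a base point of its own
fiber. Let $t$ be in that fiber and let $U$ be a neighborhood of $q$
in $B_E$. Then $\{x\in B_E:Px\in U\}$ is a neighborhood of $t$ whose
image is contained in $U\cap E_0\subset P(U)$. Thus $q\leq t$.

Suppose now that $t\neq q$. Put $\varepsilon=\|t-q\|/2$ and
$\delta_t=\delta(\varepsilon)>0$. The set
$$V_t=\{x\in B_E:\|x-Px\|>\varepsilon\}$$
is a weak neighborhood of $t$, and $P(V_t)\subset
(1-\delta_t)B_{E_0}$. On the other hand, every neighborhood of $q$
contains a point of $E_0$ of norm one, because $E_0$ is
infinite-dimensional. Hence $t\not\leq q$, and the fiber is based.

Let $v\in\ker P$ with $\|v\|\leq\delta_t$. The map $x\mapsto Px+v$
sends $V_t$ into $B_E$, is weakly continuous, and sends $t$ to $q+v$.
Given a neighborhood $U$ of $q+v$, the set $\{x\in V_t:Px+v\in U\}$
is therefore a neighborhood of $t$, and its image under $P$ is
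contained in $P(U)$. So $q+v\leq t$.

It follows that any two points $t,t'\neq q$ of the fiber have a
common lower bound $q+v\neq q$: take $v\in\ker P$ with
$0<\|v\|\leq\min(\delta_t,\delta_{t'})$. Thus the width is at most
$1$. The fiber over $0$ is not a singleton, so the width is exactly
$1$.$\qed$

\medskip

Proof of Theorem~\ref{balls}: Let $H:K\To X_1\times\cdots\times X_m$
be a homeomorphism. Let $M$ be a countable elementary submodel of a
large enough fragment of the universe, containing $H$ and all the
spaces $E_i$ and $X_j$. For a compact space $X\in M$, let $p_X$ be
the quotient map that identifies the points not separated by
$C(X)\cap M$. Its range is metrizable.

If $\mathcal S\in M$ is a subset of $C(X)$ that separates points,
then $\mathcal S\cap M$ induces the same identification. This follows
from the Stone--Weierstrass theorem and elementarity. Taking for
$\mathcal S$ the functions of one coordinate, we see that the
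quotient map of a finite product is the product of the quotient maps.
Since $H\in M$, it carries the map $\prod_i p_{B_{E_i}}$ to the map
$\prod_j p_{X_j}$.

We recall why $p_{B_E}$ is given by a projection when $E=E_i$. This
construction goes back to Lindenstrauss \cite{Lindenstrauss}. The
space $E$ is reflexive. Let $E_0$ be the closure of $E\cap M$, and
let $N\subset E$ be the annihilator of $E^*\cap M$. Every vector of
$E\cap M$ has a norming functional in $M$. Hence $\|x\|\leq\|x+v\|$
for $x\in E_0$ and $v\in N$, and $E_0\oplus N$ is closed. By
reflexivity, a functional that vanishes on $N$ lies in the norm
closure of $E^*\cap M$, so its norm is its supremum on $B_{E_0}$. If
it also vanishes on $E_0$, it is zero. Thus $E=E_0\oplus N$, and the
projection $P$ onto $E_0$ along $N$ has norm one. Taking $\mathcal
S=E^*$, we can identify $p_{B_E}$ with $P:B_E\To B_{E_0}$.

The subspace $E_0$ is separable and infinite-dimensional, and $E$ is
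nonseparable. So Lemmas~\ref{widthball} and~\ref{widthproduct} apply.
They show that every $p_{X_j}$ is based and that
$$w(p_{X_1})+\cdots+w(p_{X_m})=n.$$
If $X_j$ is nonmetrizable, then $p_{X_j}$ is not one-to-one and
$w(p_{X_j})\geq 1$. This proves the first assertion. If $m=d$ and all
$X_j$ are equal to $X$, we get $n=d\cdot w(p_X)$.$\qed$

\section{Spaces of finite sets}

We write $\sigma_n$ for $\sigma_n(\Gamma)$, so that $\sigma_0$ is a
single point. The sets that omit a fixed element of $\Gamma$ and the
sets that contain it form a clopen partition of $\sigma_n$. It shows
that $\sigma_n\approx\sigma_n\oplus\sigma_{n-1}$ for $n\geq 1$, where
$\approx$ means homeomorphism. By induction,
$$(\star\star)\qquad \sigma_n\approx\sigma_n\oplus\sigma_j\quad\text{whenever }0\leq j<n.$$

Fix $P=\prod_i\sigma_{n_i}$ and $Q=\prod_i\sigma_{m_i}$, with both
sequences unbounded. A \emph{box} in $P$ or $Q$ is a product
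$A=\prod_i A_i$ where each $A_i$ is a clopen subset of the $i$-th
factor homeomorphic to some $\sigma_j$, and $A_i$ is the whole factor
for all but finitely many $i$.

\begin{defn}
A \emph{link} consists of boxes $A\subset P$ and $A'\subset Q$,
finite sets $I,I'\subset\omega$, and a homeomorphism $h:\prod_{i\in
I}A_i\To\prod_{i\in I'}A'_i$. Its \emph{relation} is the closed set
$$\{(x,y)\in A\times A' : h(x|_I)=y|_{I'}\},$$
which projects onto $A$ and onto $A'$.
\end{defn}

\begin{lem}\label{link}
Given a link $(A,A',I,I',h)$ and $i\notin I$, there are at most two
links whose boxes partition $A$ and $A'$, whose relations are
contained in the given one, and whose finite sets contain
$I\cup\{i\}$ and $I'$ respectively. The same holds with the roles of
$P$ and $Q$ exchanged.
\end{lem}

Proof: Let $A_i\approx\sigma_n$. If $n=0$, just add $i$ to $I$.
Otherwise use that $(m_j)$ is unbounded to find $j\notin I'$ with
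$A'_j=\sigma_m$ and $m>n$. By $(\star\star)$ there are clopen
partitions
$$A_i=C\cup\{c\},\qquad A'_j=D\cup D',\qquad\text{with }C\approx D\approx\sigma_n,\quad D'\approx\sigma_m.$$
For the first link, replace $A_i$ by $C$ and $A'_j$ by $D$. Use the
sets $I\cup\{i\}$ and $I'\cup\{j\}$, and the product of $h$ with a
homeomorphism from $C$ onto $D$. For the second link, replace $A_i$
by $\{c\}$ and $A'_j$ by $D'$. Use the sets $I\cup\{i\}$ and $I'$,
and the map $h$, ignoring the one-point factor.$\qed$

\medskip

Proof of Theorem~\ref{sigmas}: Start with the link between $P$ and
$Q$ with $I=I'=\emptyset$, and apply Lemma~\ref{link} repeatedly in
both directions. For each $k$ we obtain a finite family of links
whose boxes partition $P$ and $Q$, and whose finite sets all contain
$\{0,\ldots,k\}$. Let $R_k$ be the union of their relations. The sets
$R_k$ are closed and decreasing, and each projects onto $P$ and onto
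$Q$. By compactness, $R=\bigcap_k R_k$ also projects onto both.

Suppose that $(x,y)$ and $(x',y)$ are in $R$. At stage $k$ the point
$y$ lies in the box of only one link, so $x$ and $x'$ agree on
$\{0,\ldots,k\}$. Hence $x=x'$. By symmetry, $R$ is the graph of a
bijection from $P$ onto $Q$. Since $R$ is closed, this bijection is a
homeomorphism.$\qed$

\section{Remarks}

\begin{rem}
The map $h$ in Theorem~\ref{fiber} has to be open. If $L$ is a
nonmetrizable line, then the lexicographic product $L\times[0,1]$ is
a line that maps onto $L$ with all fibers infinite.
\end{rem}

\begin{rem}\label{remsigma}
The rank does more than count factors. The space $\sigma_1(\Gamma)$
has rank $1$, being a nonmetrizable continuous image of a compact
interval of ordinals. The space $\sigma_k(\Gamma)$ contains a copy of
$\sigma_1(\Gamma)^k$ and is a continuous image of it, so it has rank
$k$. By Proposition~\ref{cancelk} it cancels $k$ lines, although it
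does not even map onto $\sigma_1(\Gamma)^2$ \cite{AvProducts}. The
ball of $\ell_2(\Gamma)$ contains a copy of every $\sigma_k(\Gamma)$,
so its rank is infinite.
\end{rem}

\begin{rem}
Nikiel~\cite{Nikiel} proved that a locally connected continuum which
is a continuous image of a line is a continuous image of a connected
line. With Corollary~\ref{extremal}, this gives a Hahn--Mazurkiewicz
theorem for products. A product of $n$ nonmetrizable continua is a
continuous image of a product of $n$ connected lines if and only if
every factor is locally connected and monotonically normal.
\end{rem}

\begin{rem}
By Stone duality, Theorem~\ref{cancel} is also a cancellation law for
Boolean algebras. If $\mathfrak B$ is uncountable and the free
product $\mathfrak A\otimes\mathfrak B$ embeds into a free product of
$n\geq 2$ interval algebras, then $\mathfrak A$ embeds into a free
product of $n-1$ interval algebras.
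\end{rem}

\begin{rem}
Let $d(X)$ be the least $n$ such that $X$ is a continuous image of a
closed subspace of the product of the Cantor set and $n$ lines. The
Cantor set has only countably many cuts. In the proof of
Theorem~\ref{fiber} these can be included in the colors, and then the
planes never fix the Cantor coordinate. This gives
$$d(X)+\rk Y\leq d(X\times Y)\leq d(X)+d(Y).$$
We have not been able to decide whether the second inequality is
always an equality. It is one whenever $\rk Y=d(Y)$, for example when
$Y$ is a finite product of monotonically normal compact spaces and
spaces $\sigma_k(\Gamma)$.
\end{rem}

\end{document}
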